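\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

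\title[Sharp convergence to the equilibrium in the periodic Lorentz gas]
{Sharp convergence to the equilibrium for the kinetic transport equation of the periodic Lorentz gas in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long time behavior of the kinetic equation which describes the Boltzmann-Grad limit of the periodic Lorentz gas, in any dimension $d\geq2$ and in every $L^p$ norm, $1\leq p\leq\infty$. On the torus we prove a quantitative estimate of the distance from the equilibrium for all initial data in $L^1\cap L^p$, with an optimal rate. For the data produced by the Boltzmann-Grad limit we find the exact asymptotics: the distance is equivalent to $t^{-1-(1-2/d)(1-1/p)}$ times an explicit multiple of the initial distance. In the whole space we prove that the solution approaches in $L^1$ a local equilibrium with a Gaussian profile of variance proportional to $t\log t$, and we determine its decay in every $L^p$. The proofs rest on a space-time Doeblin bound, which reduces the problem to a scalar renewal equation.
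\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A Lorentz gas consists of independent point particles which travel at unit speed among fixed spherical obstacles and are specularly reflected by them \cite{Lorentz}. In the Boltzmann-Grad limit the radius of the obstacles vanishes while the mean free path remains of order one. If the centers are Poisson distributed, the limit is governed by the linear Boltzmann equation \cite{Gallavotti,Spohn,BBS}. If they form a lattice, the free path length has a heavy tail \cite{BGW} and that equation fails \cite{Golse}. It is replaced by an equation on an extended phase space, proposed in the plane by Caglioti-Golse \cite{CG2008,CG2010} and rigorously derived in all dimensions by Marklof-Str\"ombergsson \cite{MSfpl,MSbgl}. We determine here how its solutions behave for large times.

\subsection{The periodic Lorentz gas.}
\subsubsection{The transition kernel.}
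Let $d\geq2$, let $B$ be the open unit ball of $\R^{d-1}$ and let $\omega$ be its volume. In the limit, a particle which leaves an obstacle with exit parameter $h'\in B$ meets the next one after time $s$ and with impact parameter $h\in B$ with a probability density $Q(s,h|h')$. In the notation of \cite{MSae}, $Q(s,h|h')=\Phi_{\mathbf 0}(s,h,-h')$. The kernel is symmetric in $h,h'$ and does not change when the same element of $O(d-1)$ is applied to both. It is explicit only for $d=2$, where \cite{CG2008,MSd2}
\begin{equation}\label{Q2}
Q(s,h|h')=\frac6{\pi^2}\min\left\{1,\frac{(s^{-1}-1-h')_+}{h-h'}\right\}\qquad\text{if }|h'|<h .
\end{equation}
We set
\[
\bar Q(s,h):=\int_BQ(s,h|h')\,dh',\qquad E(s,h):=\int_s^\infty\bar Q(u,h)\,du .
\]
These functions are radial in $h$. Moreover $E(0,h)=1$, and $E$ is a probability density on $[0,\infty)\times B$.

\subsubsection{The kinetic equation.}
For $v\in\Sp$ let $B_v:=\{h\in v^\perp:|h|<1\}$. We identify it isometrically with $B$; the choice of the isometry does not affect $Q$. Let $\cM:=\{(v,h):v\in\Sp,\ h\in B_v\}$, with the measure $dv\,dh$, where $dv$ is the uniform \emph{probability} measure. The scattering map $S:\cM\to\cM$ is
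\[
S(v,h):=(v_+,\,n-(n\cdot v_+)v_+),\qquad n:=h-\sqrt{1-|h|^2}\,v,\quad v_+:=v-2(v\cdot n)n .
\]
It is a bijection which preserves $dv\,dh$ and $|h|$, and it commutes with $O(d)$. Let $\X=\T^d:=\R^d/\mathbb Z^d$ or $\X=\R^d$, and let $Y:=\X\times\cM$. The equation for the density $\mu_t(x,v,h,s)$ on $Y\times[0,\infty)$ is
\begin{equation}\label{eq}
(\partial_t+v\cdot\nabla_x-\partial_s)\mu_t(x,v,h,s)=\int_{B_v}Q(s,h|h')\,\mu_t(x,S^{-1}(v,h'),0)\,dh'.
\end{equation}
This is the equation of \cite{MSbgl}, with the impact parameter used as a variable in place of the next velocity. For $d=2$ it is the equation studied in \cite{CG2010,Pieroni}. The function $E$ is a stationary solution, and the Boltzmann-Grad limit produces the initial data $\mu_0=\mu_{in}(x,v)E(s,h)$.

Let $\cL:=L^1_{loc}([0,\infty);L^1(Y))$, whose elements we extend by zero to $t<0$. We define
\begin{align*}
\cT_t\mu_0(x,v,h,s)&:=\mu_0(x-tv,v,h,s+t),\\
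\cO\rho(t,x,v,h,s)&:=\int_0^tdu\int_{B_v}dh'\,Q(s+u,h|h')\,\rho(t-u,x-uv,S^{-1}(v,h')),
\end{align*}
and $K\rho:=\cO\rho|_{s=0}$.

\begin{definition}
The mild solution of \eqref{eq} with initial datum $\mu_0\in L^1(Y\times[0,\infty))$ is
\begin{equation}\label{mild}
\mu_t=\cT_t\mu_0+\cO\rho(t),\qquad\text{where }\rho\in\cL\text{ solves }\rho=g+K\rho,\quad g(t):=\cT_t\mu_0|_{s=0}.
\end{equation}
\end{definition}
Thus $\cT_t\mu_0$ describes the particles which have not collided yet, $\rho$ is the density of collisions, and $g$ is the density of first collisions.

\subsubsection{Further literature.}
The behavior of $Q$ and $E$ for small and large $s$ was found in \cite{MSae,Str}. Marklof-T\'oth \cite{MT} proved that the displacement satisfies a central limit theorem with normalization $\sqrt{t\log t}$; see \cite{Li} for rates. For planar obstacles of fixed radius, local limit theorems and mixing are treated in \cite{PT1,PT2}. Doeblin and Harris arguments have been applied to other linear kinetic equations in \cite{CCEY,Bernou}, and algebraic rates on the torus are obtained by Tauberian methods in \cite{LM}.

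\subsection{Main results.}
To our knowledge, the convergence to the equilibrium for \eqref{eq} has been studied only for $d=2$. On $\T^2$, Caglioti-Golse \cite{CG2010} proved weak-$*$ convergence for $\mu_0=\mu_{in}E$ with $\mu_{in}$ bounded, and they excluded an $L^2$ rate $o(t^{-3/2})$. The closest work to ours is that of Pieroni \cite{Pieroni}. Her Theorem 1.3 gives convergence in $L^p$ for $p<\infty$, and weak-$*$ convergence for $p=\infty$, when $\mu_0\in L^p$ and
\begin{equation}\label{mixed}
\int\|\mu_0(\cdot,v,h,s)\|_{L^p(\T^2)}\,dv\,dh\,ds<\infty .
\end{equation}
She also obtains an upper bound of order $1/t$, if $p=2$ or if the datum does not depend on $x$. On $\R^2$ she shows that $\mu_t\to0$ when tested against Schwartz functions of $x$.

We write $\av{f}$ for the integral of $f$, $\|f\|_p$ for its $L^p$ norm, and $\|f\|_{1\cap p}:=\|f\|_1+\|f\|_p$. Our first result removes \eqref{mixed} and gives the rate for all $p$ and $d$.

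\begin{theorem}\label{thm1}
Let $d\geq2$ and $\X=\T^d$. There is $C=C(d)$ such that, for all $p\in[1,\infty]$, $\mu_0\in L^1\cap L^p$ and $t\geq0$,
\begin{equation}\label{est1}
\|\mu_t-\av{\mu_0}E\|_p\leq C\left(\frac{\|\mu_0\|_{1\cap p}}{1+t}+\|\mu_0\one_{s>t/2}\|_{1\cap p}\right).
\end{equation}
In particular $\mu_t\to\av{\mu_0}E$ in $L^p$ if $p<\infty$. If $p=\infty$ the convergence holds weakly-$*$, and it holds in norm if and only if $\|\mu_0\one_{s>t}\|_\infty\to0$.

The rate $1/t$ is optimal for every $d$ and $p$: if $\mu_0=E\one_{s<1}$, then $\liminf_{t\to\infty}t\|\mu_t-\av{\mu_0}E\|_p>0$.
\end{theorem}

For the data $\mu_{in}E$ we can identify the leading term. Let $F_d$ be the profile of $E$ at large $s$, recalled in \eqref{Easym}, and set
\begin{gather*}
\alpha:=1+\Big(1-\frac2d\Big)\Big(1-\frac1p\Big),\qquad c_{d,p}:=\Big(\frac{(d-1)\omega}{\alpha p}\Big)^{1/p}\|F_d\|_{L^p(0,\infty)},\\
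A_d:=c_{d,1}=\frac{2^{1-d}\omega}{d(d+1)\zeta(d)},\qquad \ell(t):=\begin{cases}\log(e+t),&d=2,\\1,&d\geq3,\end{cases}
\end{gather*}
with $c_{d,\infty}:=\|F_d\|_\infty$. The value of $A_d$ is taken from \cite{MSae}.

\begin{theorem}\label{thm2}
Let $d\geq2$, $\X=\T^d$, $p\in[1,\infty]$ and $\mu_0=\mu_{in}E$ with $\mu_{in}\in L^p(\T^d\times\Sp)$. Then
\begin{equation}\label{est2}
\big\|\mu_t-\av{\mu_{in}}E-\big(\mu_{in}(x-tv,v)-\av{\mu_{in}}\big)E(s+t,h)\big\|_p\leq\frac{C\,\ell(t)}{(1+t)^2}\|\mu_{in}\|_p
\end{equation}
with $C=C(d)$, and
\begin{equation}\label{lim2}
\lim_{t\to\infty}t^{\alpha}\|\mu_t-\av{\mu_{in}}E\|_p=c_{d,p}\|\mu_{in}-\av{\mu_{in}}\|_p .
\end{equation}
The density of positions and velocities $\mu_t^{\rm mar}:=\iint\mu_t\,dh\,ds$ satisfies
\begin{equation}\label{lim2mar}
\lim_{t\to\infty}t\,\|\mu^{\rm mar}_t-\av{\mu_{in}}\|_p=A_d\|\mu_{in}-\av{\mu_{in}}\|_p .
\end{equation}
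\end{theorem}

So all nonconstant $\mu_{in}$ relax at exactly the same rate, however smooth they are. For $d=2$ we have
\[
\alpha=1,\qquad c_{2,p}=\frac{3}{2\pi^2}\Big(\frac{2}{p(2p+1)}\Big)^{1/p},\qquad c_{2,\infty}=\frac3{2\pi^2}.
\]
This closes the gap between the exponents $3/2$ of \cite{CG2010} and $1$ of \cite{Pieroni}. For $d\geq3$ and $p>1$ the rate in \eqref{lim2} is faster than the one of Theorem \ref{thm1}. The next result explains why: for other data the expansion has one more term.

\begin{theorem}\label{thm3}
Let $d\geq2$, $\X=\T^d$, $p\in[1,\infty]$ and $|\mu_0|\leq\psi(x,v)E(s,h)$ with $\psi\in L^p$. Set $\nu_0:=\mu_0-\av{\mu_0}E$ and $M(t):=\av{\nu_0\one_{s>t}}$. Then, with $C=C(d)$,
\[
\big\|\mu_t-\av{\mu_0}E-\cT_t\nu_0+M(t)E\big\|_p\leq\frac{C\log(e+t)}{(1+t)^2}\|\psi\|_p .
\]
\end{theorem}

Lastly, we consider the whole space. Let $\gamma$ and $\gamma_t$ be the centered Gaussian densities on $\R^d$ with covariance matrices $\frac{A_d}{d}\,\mathrm{Id}$ and $\frac{A_d}{d}\,t\log t\,\mathrm{Id}$. Set
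\[
\sigma:=\frac d2\Big(1-\frac1p\Big),\qquad p_d:=\frac{d^2-2d+4}{(d-2)^2}\qquad(p_2=\infty,\ p_3=7,\ p_4=3).
\]

\begin{theorem}\label{thm4}
Let $d\geq2$ and $\X=\R^d$. For every $\mu_0\in L^1$,
\begin{equation}\label{llt1}
\|\mu_t-\av{\mu_0}\gamma_t(x)E(s,h)\|_1\xrightarrow[t\to\infty]{}0 .
\end{equation}
If $p\in[1,\infty]$ and $|\mu_0|\leq\psi(x,v)E$ with $\psi\in L^1\cap L^p$, then for every $\varepsilon>0$
\begin{equation}\label{lltp}
\|\mu_t-\av{\mu_0}\gamma_tE-\cT_t\mu_0\|_p=o\big((t\log t)^{-\sigma}+t^{-2+\varepsilon}\big).
\end{equation}
In particular, if $\mu_0=\mu_{in}E$ with $\mu_{in}\in L^1\cap L^p$, then
\begin{align*}
(t\log t)^{\sigma}\|\mu_t\|_p&\to|\av{\mu_{in}}|\,\|\gamma\|_p\|E\|_p&&\text{if }p<p_d,\\
t^{\alpha}\|\mu_t\|_p&\to c_{d,p}\|\mu_{in}\|_p&&\text{if }p\geq p_d .
\end{align*}
\end{theorem}

The variance is the one found in \cite{MT}. The limit \eqref{llt1} strengthens that central limit theorem from weak convergence to convergence in total variation, jointly with $(v,h,s)$, and it implies \cite[Theorem 1.4]{Pieroni}. We do not claim that the remainders in Theorems \ref{thm2}--\ref{thm4} are optimal. All the statements concern the limiting equation, not the billiard with obstacles of positive radius.

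\subsubsection{Outline of the paper.}
Section \ref{sec2} collects the properties of $Q$. In Section \ref{sec3} we study the equation for $\rho$. As in \cite{Pieroni}, we work with the trace at $s=0$ and exploit the conservation of mass. Instead of expanding in Fourier series, we split a power of $K$ in the manner of Doeblin, Athreya-Ney and Nummelin \cite{AN,Num}. This gives an analogue of Stone's decomposition of a renewal measure \cite{Stone}. In Section \ref{sec4} we prove Theorems \ref{thm1}--\ref{thm3}, and in Section \ref{sec5} we prove Theorem \ref{thm4}. There we use a perturbation argument of Nagaev type \cite{Nagaev} and, as in \cite{MT}, a conditioning which makes the increments independent. Our conditioning is a different one and reduces the problem to an isotropic random walk.

\subsection{Notations and Definitions.}
We write $q'$ for the exponent conjugate to $q\in[1,\infty]$, and
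\[
w(t):=(1+t)^{-2},\qquad e_q(t):=(1+t)^{-2+1/q},\qquad\beta:=2-\tfrac2d .
\]
The symbol $*$ denotes convolution in $t\in[0,\infty)$, and $\delta_0$ is its unit. For $\rho\in\cL$, the quantities $\av\rho$ and $\|\rho\|_p$ are taken over $Y$ and are functions of $t$. We set $\pi\rho:=\omega^{-1}\int_\cM\rho\,dv\,dh$. A function on $Y$ is \emph{radial} if it depends only on $|h|$; it may depend also on $t$ and $s$. The constants $C,c>0$ depend only on $d$, except in Section \ref{sec5}, where they may depend also on $p$, $\varepsilon$ and $\mu_0$.

\section{Properties of the collision kernel and related functions.}\label{sec2}
Besides the symmetries and the normalizations stated above, we use only the following known facts. There is $s_0>0$ such that
\begin{gather}
Q(s,h|h')\geq c\quad\text{for }s\leq s_0,\label{Qlow}\\
Q(s,h|h')\leq C(1+s)^{-\beta}\,\one\big\{\max(1-|h|,1-|h'|)\leq Cs^{-2/d}\big\}.\label{Qup}
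\end{gather}
Moreover there is a bounded continuous function $F_d\geq0$ on $(0,\infty)$, with bounded support and not identically zero, such that
\begin{equation}\label{Easym}
E(s,h)=s^{-\beta}\big[F_d\big(s^{2/d}(1-|h|)\big)+o(1)\big]\quad\text{as }s\to\infty,\text{ uniformly in }h .
\end{equation}
For $d=2$ one has $F_2(y)=\frac3{2\pi^2}(1-y)_+^2$. The bound \eqref{Qlow} and the boundedness of $Q$ are \cite[Theorem 1.1]{MSae}. For $d\geq3$, \eqref{Qup} follows from \cite[Theorem 1.9 and Proposition 1.10]{MSae}, which are due to \cite{Str}; for $d=2$ it follows from \eqref{Q2}. Finally, \eqref{Easym} is \cite[Theorem 1.11]{MSae}.

\begin{lemma}\label{lemQ}
For all $p,q\in[1,\infty]$ the following hold.
\begin{enumerate}
\item[(i)] $\bar Q(s,h)\leq Cw(s)$, $E(s,h)\leq C(1+s)^{-\beta}$ and $\|E(s,\cdot)\|_{L^{q'}(B)}\leq Ce_q(s)$. In particular $\|E\one_{s>t}\|_p\leq C/(1+t)$.
\item[(ii)] As $t\to\infty$, $t^\alpha\|E\one_{s>t}\|_p\to c_{d,p}$ and $t^2\|E(t,\cdot)\|_{L^1(B)}\to A_d$.
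\item[(iii)] $w*e_q\leq Ce_q$ and $w*(\ell w)\leq C\ell w$.
\item[(iv)] The function $W_t(s,h):=\int_0^tdu\int_Bdh'\,Q(s+t-u,h|h')E(u,h')$ satisfies
\[
\sup_{s,h}W_t+\iint W_t\,dh\,ds\leq C\ell(t)w(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\{h\in B:1-|h|\leq Cs^{-2/d}\}$ has measure at most $C(1+s)^{-2/d}$, so \eqref{Qup} gives the first bound. The second one follows from \eqref{Easym} and $E\leq1$. By \eqref{Qup}, $E(s,\cdot)$ is supported in the same set, whence $\|E(s,\cdot)\|_1\leq Cw(s)$. Interpolating with $\|E(s,\cdot)\|_\infty\leq C(1+s)^{-1}$ gives the third bound. Integrating it in $s$, with $q'=p$, gives the last one.

(ii) For $p<\infty$, polar coordinates, \eqref{Easym} and the bound on the support give
\[
\int_BE(s,h)^p\,dh=(d-1)\omega\,s^{-\beta p-2/d}\big(\|F_d\|_p^p+o(1)\big).
\]
Since $\beta p+2/d=\alpha p+1$, both limits follow. For $p=\infty$ we have $\alpha=\beta$, and \eqref{Easym} applies directly.

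(iii) Split the convolutions at $t/2$, and use $\int_0^te_q\leq(1+t)^{1/q}$ and $\int_0^\infty\ell w<\infty$.

(iv) Note that $\int_0^t(1+u)^{-\beta}du\leq C\ell(t)$. For $u<t/2$ we bound the inner integral by $\bar Q(s+t-u,h)\|E(u,\cdot)\|_\infty\leq Cw(t)(1+u)^{-\beta}$. For $u>t/2$ we bound it by $C(1+t-u)^{-\beta}\|E(u,\cdot)\|_1\leq C(1+t-u)^{-\beta}w(t)$. This proves the uniform bound. Finally,
\[
\iint W_t\,dh\,ds=2\int_0^{t/2}du\int_BE(t-u,h')E(u,h')\,dh'\leq Cw(t)\ell(t).\qedhere
\]
\end{proof}

\section{The renewal equation for the density of collisions.}\label{sec3}
Since $S$ and the maps $(x,v)\mapsto(x-uv,v)$ preserve the measure,
\begin{equation}\label{massK}
\av{K\rho}(t)=\int_0^t\av{\bar Q(t-u)\rho(u)}\,du .
\end{equation}
Hence $\|K\rho\|_1\leq C\int_0^t\|\rho\|_1$. Therefore $\sum_nK^n$ converges on $\cL$ and inverts $1-K$, and the mild solution exists and is unique.

\subsection{A space-time Doeblin bound.}
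If $\X=\T^d$ let $\chi\equiv1$. If $\X=\R^d$ let $\chi$ be the uniform probability density on $\{|z|\leq\sqrt d\}$.

\begin{lemma}\label{doeblin}
There are $m\in\mathbb N$, $\kappa\in(0,1)$ and $t_0\geq d$, the same for both choices of $\X$, such that $K^m\rho\geq\kappa P\rho$ for all $\rho\geq0$, where
\[
P\rho(t,x):=\int du\,\varphi(u)\int_\X dz\,\chi(z)\,\pi\rho(t-u,x-z),\qquad\varphi:=\one_{[t_0,t_0+1]} .
\]
\end{lemma}

\begin{proof}
It suffices to treat nonnegative measurable functions with $x\in\R^d$. Indeed these include the periodic ones, and the support of $\chi$ contains a unit cube.

Let $\tilde\rho(t,x,v):=\int_{B_v}\rho(t,x,S^{-1}(v,h'))\,dh'$, so that $\int\tilde\rho\,dv=\omega\,\pi\rho$. By \eqref{Qlow},
\[
K\rho(t,x,v,h)\geq c\int_0^{s_0}\tilde\rho(t-u,x-uv,v)\,du .
\]
If $v'$ is the velocity component of $S^{-1}(v,h')$, then $dh'$ is a constant multiple of $|v-v'|^{3-d}dv'$; this is the cross section of a hard sphere. Also $|v-v'|^{3-d}\geq2^{2-d}|v-v'|$. Iterating, we get
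\begin{multline}\label{iter}
K^m\rho(t,x,v_1,h)\geq c^m\int dv_2\cdots dv_m\prod_{i=1}^{m-1}|v_i-v_{i+1}|\\
\times\int_{[0,s_0]^m}du\ \tilde\rho\Big((t,x)-\sum_{i=1}^mu_i(1,v_i),\,v_m\Big).
\end{multline}

Let $y_0,\dots,y_d\in\Sp$ be the vertices of a regular simplex. The vectors $(1,y_i)$ form a basis of $\R^{d+1}$, and $\sum y_i=0$. Set $z_0:=((d+1)s_0/2,0)\in\R^{d+1}$. There are $r>0$ and spherical caps $U_i$ centered at $y_i$ with the following property. For all $y_i'\in U_i$, the image of Lebesgue measure on $[0,s_0]^{d+1}$ under $u\mapsto\sum u_i(1,y_i')$ has density at least $c$ on the ball $B(z_0,r)$.

Take $m=(d+1)N+2$, and restrict $v_2,\dots,v_{m-1}$ to $U_0,\dots,U_d,U_0,\dots,U_d$ in cyclic order. For $N\geq2$ the $N$-th convolution power of $\one_{B(z_0,r)}$ is continuous, and it is positive on $B(Nz_0,Nr)$. Hence it is bounded below on $B(Nz_0,Nr/2)$. The two terms with $i=1$ and $i=m$ have total length at most $3s_0$. So, if $N$ is fixed large enough, the image of $du$ in \eqref{iter} has density bounded below on $B(Nz_0,d+1)$, uniformly in the velocities. This ball contains $[t_0,t_0+1]\times\{|z|\leq\sqrt d\}$, where $t_0:=N(d+1)s_0/2\geq d$.

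Finally, the integral of $\prod|v_i-v_{i+1}|$ over the caps is a positive continuous function of $(v_1,v_m)$, so it is bounded below. Integrating in $v_m$ concludes the proof.
\end{proof}

We define
\[
R:=K^m-\kappa P,\qquad G:=\sum_{n\geq0}R^n,\qquad H:=\sum_{i=0}^{m-1}K^i .
\]
Since $0\leq R\leq K^m$, the series converges on $\cL$. If $\rho=g+K\rho$, then $\rho=Hg+K^m\rho$, that is,
\begin{equation}\label{split}
\rho=GHg+\kappa GP\rho .
\end{equation}

\subsection{Estimates in mixed norms.}
From here to the end of Section \ref{sec4} we take $\X=\T^d$, so that $P\rho=\varphi*\av\rho/\omega$. Let $\cC\rho$ be the radial function obtained by averaging $\rho$ over the level sets of $|h|$ in $Y$. We set
\[
N_p\rho:=(\cC|\rho|^p)^{1/p},\qquad\|\rho\|_{p,q}:=\|N_p\rho\|_{L^q(B)},
\]
where $N_\infty$ is the essential supremum over the level set. For functions which depend also on $s$, the outer norm is that of $L^q([0,\infty)\times B)$. Note that $\|\cdot\|_{p,p}=\|\cdot\|_p$ and $\|\cdot\|_{1,q}\leq\|\cdot\|_{p,q}$.

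\begin{lemma}\label{domination}
If $A$ is one of $\cO$, $K$, $R$, $G-1$, then $\cC A=A\cC$ and $N_p(A\rho)\leq A(N_p\rho)$.
\end{lemma}

\begin{proof}
By the invariance of $Q$, the operator $\cO$ maps radial functions to radial functions. If $\xi$ is bounded and radial, then for fixed $t$ and $s$
\[
\int_Y\xi\,\cO\rho=\int_0^tdu\int\Big(\int_{B_v}Q(s+u,h|h')\xi(h)\,dh\Big)\rho(t-u,x,v,h')\,dx\,dv\,dh',
\]
because $S$ preserves the measure and $|h'|$. The inner integral is radial in $h'$, so $\cC\cO\rho=\cC\cO\cC\rho=\cO\cC\rho$. The same holds for $K$ and for $P$, hence for $R$ and $G-1$.

All these operators are positive, which gives the inequality for $p=1$ and $p=\infty$. For $1<p<\infty$ let $a:=N_p\rho$. H\"older's inequality gives $|A\rho|^p\leq(Aa)^{p-1}A(a^{1-p}|\rho|^p)$. We apply $\cC$, and use that $Aa$ is radial and that $\cC(a^{1-p}|\rho|^p)=a$.
\end{proof}

\begin{lemma}\label{bounds}
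For all $p,q\in[1,\infty]$,
\begin{gather}
\|K\rho\|_{p,q}+\|(G-1)\rho\|_{p,q}\leq C\,w*\|\rho\|_{p,q},\label{KG}\\
\|\cO\rho\|_{p,q}\leq C\,e_q*\|\rho\|_{p,q},\qquad\|\cO\rho\|_{p,q}\leq C\,w*\|\rho\|_{p,\infty}.\label{O}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{domination} we may assume that $\rho$ is radial and nonnegative.

\textbf{Step 1:} the operators $K$ and $\cO$. The kernel $Q(u,\cdot|\cdot)$ is symmetric, with integrals $\bar Q\leq Cw(u)$, so the bound for $K$ is Schur's test. The kernel $Q(s+u,h|h')$ has integral at most $Cw(u)$ in $h'$, and integral $E(u,h')\leq C(1+u)^{-1}$ in $(s,h)$. Schur's test gives the first bound in \eqref{O}. The second one holds because $\bar Q(\cdot+u,\cdot)$ has both its $L^1$ norm and its $L^\infty$ norm bounded by $Cw(u)$.

\textbf{Step 2:} a supersolution. Let $w_L(t):=(L+t)^{-2}\one_{t\geq0}$. We claim that, for $L\geq1$ large enough,
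\begin{equation}\label{super}
Rw_L\leq(1-\kappa/2)w_L .
\end{equation}
Fix $\eta\in(0,1)$, and split $Kw_L(t)=\int_0^t\bar Q(u,h)w_L(t-u)\,du$ at $u=\eta(L+t)$. Since $\int\bar Q\,du=1$, $\bar Q\leq Cw$ and $\int w_L=1/L$, we get
\[
Kw_L\leq\big((1-\eta)^{-2}+C\eta^{-2}L^{-1}\big)w_L .
\]
Choosing first $\eta$ and then $L$, we obtain $K^mw_L\leq(1+\kappa/2)w_L$. For $t\geq t_0+1$ we have $Pw_L(t)\geq w_L(t)$, and \eqref{super} follows for such $t$.

On radial functions $R$ acts as the time convolution with the kernel
\[
k(u,h|h'):=Q_*^{(m)}(u,h|h')-\kappa\varphi(u)/\omega .
\]
Here $Q_*$ is the average of $Q(u,h|Oh')$ over $O\in O(d-1)$, and $Q_*^{(m)}$ is its $m$-fold iterate. The kernel $k$ is nonnegative because $R$ is positive, and
\begin{equation}\label{kmass}
\int_0^\infty\int_Bk(u,h|h')\,dh'\,du=1-\kappa .
\end{equation}
Hence $Rw_L\leq(1-\kappa)L^{-2}$. For large $L$ this gives \eqref{super} also when $t<t_0+1$.

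\textbf{Step 3:} the operator $G-1$. The iterates of a symmetric kernel are symmetric, as one sees by reversing the order of the integration variables. So $k$ is symmetric in $h,h'$, and so is the kernel $\Gamma\geq0$ of $G-1$. We have $\bar k:=\int_Bk\,dh'\leq K^{m-1}\bar Q\leq Cw$. By \eqref{super},
\[
\int_B\Gamma(u,h|h')\,dh'=\sum_{n\geq0}R^n\bar k(u,h)\leq C\sum_{n\geq0}R^nw_L\leq Cw(u).
\]
Schur's test concludes the proof.
\end{proof}

\subsection{Writing $\rho$ as a linear function of $g$.}
We first record the mass balance. Set
\[
I\rho(t):=\int_0^t\av\rho,\qquad\cE\rho(t):=\int_0^t\av{E(t-u)\rho(u)}\,du,\qquad\bar\varphi(t):=\int_t^\infty\varphi .
\]
By \eqref{massK} we have $I(K\rho)=I\rho-\cE\rho$, and clearly $I(P\rho)=I\rho-\bar\varphi*\av\rho$. Hence
\begin{equation}\label{balance}
I((1-R)\rho)=\kappa I\rho+\cE H\rho-\kappa\,\bar\varphi*\av\rho .
\end{equation}
By Lemma \ref{lemQ}(i) and H\"older's inequality,
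\begin{equation}\label{Ebound}
|\cE\rho|\leq C\,e_q*\|\rho\|_{1,q}.
\end{equation}
We define
\[
\vartheta:=\kappa G\varphi,\qquad f:=\av\vartheta/\omega,\qquad\bar\tau:=\frac m{\kappa\omega}.
\]
The function $\vartheta$ is radial. By \eqref{KG} and \eqref{kmass} it satisfies $0\leq\vartheta\leq Cw$ and $\int_0^\infty\vartheta(t,h)\,dt=1$. Thus $f\leq Cw$ is a probability density. Let $\bar f(t):=\int_t^\infty f$.

\begin{lemma}\label{scalar}
We have $\bar f\leq Cw$ and $\int_0^\infty\bar f=\bar\tau$. Moreover there is a function $b$, with $|b|\leq Cw$ and $1+\int_0^\infty b=1/\bar\tau$, such that
\begin{equation}\label{renewal}
\sum_{j\geq0}f^{*j}=(\delta_0+b)*(\delta_0+1).
\end{equation}
\end{lemma}

\begin{proof}
Since $(1-R)\vartheta=\kappa\varphi$, the identity \eqref{balance} with $\rho=\vartheta$ reads
\[
\bar f=\bar\varphi-\bar\varphi*f+\frac1{\kappa\omega}\cE H\vartheta .
\]
Then \eqref{KG} and \eqref{Ebound}, with $q=\infty$, give $\bar f\leq Cw$. Since $\int_0^\infty H\vartheta\,dt=m$ and $\av E=1$, integrating in $t$ gives $\int\bar f=\bar\tau$.

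Let $y:=f-\bar f$, so that $(\delta_0+1)*(\delta_0-f)=\delta_0-y$. The Laplace transforms satisfy $1-\hat y(z)=(1+z^{-1})(1-\hat f(z))$. This is nonzero if $\operatorname{Re}z\geq0$ and $z\neq0$, because $f$ is a probability density. Also $1-\hat y(0)=\bar\tau\neq0$. The Paley-Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} states that, if $y\in L^1(0,\infty)$ and $1-\hat y$ has no zeros in the closed right half-plane, then $\delta_0-y$ has an inverse $\delta_0+b$ with $b\in L^1(0,\infty)$. This proves \eqref{renewal} and gives the value of $\int b$.

It remains to prove the decay of $b$, which is a classical weighted form of Wiener's lemma. Since $b=y+y*b$, the function $b$ is bounded. Let $D$ denote multiplication by $t$, which is a derivation for $*$. Then
\[
Db=(\delta_0+b)^{*2}*Dy,\qquad D^2b=(\delta_0+b)^{*2}*D^2y+2(\delta_0+b)*Db*Dy .
\]
From $|y|\leq Cw$ we get $Dy\in L^2$ and $D^2y\in L^\infty$. The first identity gives $Db\in L^2$, and then the second one gives $D^2b\in L^\infty$.
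\end{proof}

The radial function $\Lambda:=\bar\tau(\vartheta+\vartheta*b)$ satisfies $|\Lambda|\leq Cw$ and $\int_0^\infty\Lambda(t,h)\,dt=1$. By \eqref{O} and Fubini's theorem,
\begin{equation}\label{OL}
\|\cO\Lambda(t)\|_{p,q}\leq Cw(t),\qquad\int_0^\infty\cO\Lambda(t)\,dt=E .
\end{equation}

\begin{proposition}\label{stone}
Let $g\in\cL$. The solution of $\rho=g+K\rho$ is $\rho=a+\Lambda*J$, where $a=GHg$, the function $J$ depends only on $t$, and for all $p,q\in[1,\infty]$
\[
\|a\|_{p,q}\leq C(\delta_0+w)*\|g\|_{p,q},\qquad|J-Ig|\leq C(\delta_0+e_q)*\|g\|_{1,q}.
\]
\end{proposition}

\begin{proof}
The bound on $a$ follows from \eqref{KG}. By \eqref{split} we have $\rho=a+\vartheta*\av\rho/\omega$, and therefore $\av\rho=\av a+f*\av\rho$. By \eqref{renewal}, $\av\rho=(\delta_0+b)*(\av a+Ia)$. Hence $\rho=a+\Lambda*J$ with
\[
J:=\frac\kappa m\big(\av a+Ia\big).
\]
Now $(1-R)a=Hg$, and $I(K^jg)=Ig-\sum_{i<j}\cE K^ig$. So \eqref{balance} gives
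\[
\kappa Ia-m\,Ig=\kappa\,\bar\varphi*\av a-\cE Ha-\sum_{0\leq i<j<m}\cE K^ig .
\]
By \eqref{KG}, \eqref{Ebound} and Lemma \ref{lemQ}(iii), the right-hand side is bounded in modulus by $Ce_q*\|g\|_{1,q}$. Since $|\av a|\leq C\|a\|_{1,q}$, the proof is complete.
\end{proof}

\section{The long time evolution of a density on the torus.}\label{sec4}
The solution with datum $E$ has $\rho\equiv1$ and is equal to $E$ at all times. So $\nu_t:=\mu_t-\av{\mu_0}E$ is the solution with datum $\nu_0=\mu_0-\av{\mu_0}E$. In this section $g$ and $\rho$ are the functions \eqref{mild} associated with $\nu_0$. For each $u$, the function $g(u)$ has the same integral and the same mixed norms as the restriction of $\nu_0$ to $s=u$. Since $\av{\nu_0}=0$,
\begin{equation}\label{IM}
Ig(t)=-\int_t^\infty\av g=-M(t),\qquad M(t):=\av{\nu_0\one_{s>t}} .
\end{equation}

\subsection{Proof of Theorems \ref{thm3} and \ref{thm2}.}
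\begin{proof}
Let $|\mu_0|\leq\psi E$, and normalize $\|\psi\|_p=1$. Then $N_pg(t)\leq2E(t,\cdot)$. By Lemma \ref{domination} and Lemma \ref{lemQ}(iv), for every $q$,
\begin{equation}\label{first}
\|\cO g\|_{p,q}+\|Kg\|_{p,\infty}+|\cE g|\leq C\ell w .
\end{equation}
Here we used $Kg=\cO g|_{s=0}$ and $\cE g=\av{\cO g}$.

The function $\rho-g$ solves the equation of Proposition \ref{stone} with source $Kg$, and $I(Kg)=-M-\cE g$ by \eqref{IM}. We apply the proposition with $q=\infty$. By \eqref{first} and Lemma \ref{lemQ}(iii),
\[
\|\rho-g+\Lambda*M\|_{p,\infty}\leq C\ell w .
\]
We insert this into \eqref{mild}, and use \eqref{first} and the second bound in \eqref{O}. For every $q\in[1,\infty]$ we obtain
\begin{equation}\label{expansion}
\big\|\nu_t-\cT_t\nu_0+((\cO\Lambda)*M)(t)\big\|_{p,q}\leq C\ell(t)w(t).
\end{equation}

\textbf{Step 1:} Theorem \ref{thm3}. We have $|M(t)|\leq C/(1+t)$ and $|M'|\leq Cw$. By \eqref{OL},
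\[
\|((\cO\Lambda)*M)(t)-M(t)E\|_p\leq C\int_0^tw(u)|M(t-u)-M(t)|\,du+\frac{C|M(t)|}{1+t}.
\]
For $u<t/2$ the integrand is at most $Cuw(u)w(t)$. For $u>t/2$ it is at most $Cw(t)/(1+t-u)$. So the right-hand side is at most $Cw(t)\log(e+t)$, and \eqref{expansion} with $q=p$ proves Theorem \ref{thm3}.

\textbf{Step 2:} Theorem \ref{thm2}. If $\mu_0=\mu_{in}E$, then $M\equiv0$, and \eqref{expansion} with $q=p$ is \eqref{est2}. Moreover
\[
\|\cT_t\nu_0\|_p=\|\mu_{in}-\av{\mu_{in}}\|_p\,\|E\one_{s>t}\|_p .
\]
Since $\alpha<2$, Lemma \ref{lemQ}(ii) gives \eqref{lim2}. By the inequalities of Minkowski and Jensen, every function $r$ on $Y\times[0,\infty)$ satisfies $\|\iint r\,dh\,ds\|_{L^p(dx\,dv)}\leq\|r\|_{p,1}$. So \eqref{expansion} with $q=1$ gives
\[
\big\|\mu_t^{\rm mar}-\av{\mu_{in}}-\big(\mu_{in}(x-tv,v)-\av{\mu_{in}}\big)\|E\one_{s>t}\|_1\big\|_p\leq C\ell(t)w(t),
\]
and \eqref{lim2mar} follows.
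\end{proof}

\subsection{Proof of Theorem \ref{thm1}.}
\begin{proof}
\textbf{Step 1:} the estimate. By Lemma \ref{lemQ}(i) it suffices to prove \eqref{est1} with $\nu_0$ in place of $\mu_0$ on the right-hand side. By Proposition \ref{stone},
\[
\nu_t=\cT_t\nu_0+\cO a(t)+((\cO\Lambda)*J)(t).
\]
We estimate $a$ in the norm $\|\cdot\|_{p,p}$, and $J$ with $q=1$. Then \eqref{O}, \eqref{OL}, \eqref{IM} and Lemma \ref{lemQ}(iii) give
\begin{equation}\label{three}
\|\nu_t\|_p\leq\|\nu_0\one_{s>t}\|_p+C\big(e_p*\|g\|_p+e_1*\|g\|_1+w*|M|\big)(t).
\end{equation}
Since $e_p(u)=(1+u)^{-1-1/p'}$, we have $\|e_p\|_{L^{p'}(L,\infty)}\leq(1+L)^{-1}$. Splitting the convolution at $t/2$ and using H\"older's inequality,
\[
(e_p*\|g\|_p)(t)\leq\frac{2\|\nu_0\|_p}{1+t}+\|\nu_0\one_{s>t/2}\|_p .
\]
The same bound holds with $1$ in place of $p$. Finally $|M(u)|\leq\|\nu_0\one_{s>u}\|_1$, so
\[
(w*|M|)(t)\leq\frac{2\|\nu_0\|_1}{1+t}+\|\nu_0\one_{s>t/2}\|_1 .
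\]
This proves \eqref{est1}, and hence the convergence for $p<\infty$.

\textbf{Step 2:} the case $p=\infty$. By \eqref{est1}, $\nu_t$ is bounded in $L^\infty$ and tends to $0$ in $L^1$, so it tends to $0$ weakly-$*$. The condition $\|\mu_0\one_{s>t}\|_\infty\to0$ is sufficient for convergence in norm, again by \eqref{est1}. Conversely, fix $t$. By Proposition \ref{stone}, $\rho$ is bounded on $[0,t]\times Y$. So $|\cO\rho(t)|$ is at most a constant times $E(s,h)$, which vanishes uniformly as $s\to\infty$. Therefore $\|\nu_t\|_\infty\geq\lim_{L\to\infty}\|\mu_0\one_{s>L}\|_\infty$ for every $t$, and the condition is necessary.

\textbf{Step 3:} optimality. Let $\mu_0=E\one_{s<1}$. Then $tM(t)\to-A_d\av{\mu_0}$, while $\|(\cT_t\nu_0)\one_{s<1}\|_1\leq Cw(t)$ for $t\geq1$. By Theorem \ref{thm3}, $t\|\nu_t\one_{s<1}\|_1\to A_d\av{\mu_0}^2>0$. The set $\{s<1\}$ has finite measure, so H\"older's inequality gives the lower bound for every $p$.
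\end{proof}

\section{The long time evolution of a density in the whole space.}\label{sec5}
Now $\X=\R^d$, and $\star$ denotes convolution in $(t,x)$. We write $\rho^\flat:=\int\rho\,dx$. Integration in $x$ turns $K$, $P$, $R$, $G$, $\cO$ into the corresponding operators on the torus, acting on functions independent of $x$. On bounded functions independent of $x$ the two families of operators coincide. We now define
\[
\vartheta:=\kappa G(\varphi\chi),\qquad f:=\pi\vartheta,\qquad\Xi:=\cO\vartheta,\qquad\cG:=\sum_{j\geq0}\Xi\star f^{\star j}.
\]
The functions called $\vartheta$ and $f$ in Section \ref{sec3} are thus $\vartheta^\flat$ and $f^\flat$.

Let $g$ and $\rho$ be associated with $\mu_0$ by \eqref{mild}. We apply \eqref{split} to $\rho-g$, and set $a:=GHKg$. We get $\rho-g=a+\vartheta\star n$, where $n:=\pi(\rho-g)$ solves $n=\pi a+f\star n$. Hence
\begin{equation}\label{rep}
\mu_t=\cT_t\mu_0+\cO(g+a)(t)+(\cG\star\pi a)(t).
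\end{equation}
The operator $K$ preserves the integral over $[0,\infty)\times Y$, and $R$ multiplies it by $1-\kappa$. So $\pi a$ is integrable in $(t,x)$, and
\begin{equation}\label{massa}
\iint\pi a\,dx\,dt=\bar\tau\av{\mu_0}.
\end{equation}

Since $t_0\geq d$, the function $\varphi\chi$ vanishes unless $t\geq1$ and $|x|\leq t$. This property is preserved by $K$ and $\cO$, and also by $R$ because $0\leq R\leq K^m$. So it holds for $f$ and $\Xi$. By positivity $0\leq\Xi\leq\|\chi\|_\infty\Xi^\flat$. Using \eqref{O}, and interpolating between $L^1$ and $L^\infty$,
\begin{equation}\label{Xi}
\|\Xi(t)\|_p+\|\Xi^\flat(t)\|_p\leq Cw(t).
\end{equation}
By \eqref{renewal} and \eqref{OL},
\begin{equation}\label{Gflat}
\cG^\flat(t)=\frac1{\bar\tau}\Big(\cO\Lambda(t)+\int_0^t\cO\Lambda\Big)\xrightarrow[t\to\infty]{}\frac E{\bar\tau}\quad\text{in }L^p .
\end{equation}

\subsection{The associated random walk.}
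Let $(\tau_i,Z_i)_{i\geq1}$ be independent copies of a random vector $(\tau,Z)$ with density $f(t,x)$. By the above and Lemma \ref{scalar},
\begin{equation}\label{tauZ}
\tau\geq1,\qquad|Z|\leq\tau,\qquad\PP(\tau>t)\leq Cw(t),\qquad\EE\tau=\bar\tau .
\end{equation}
The operators $K$ and $P$ commute with the action of $O(d)$ on $(x,v,h)$, so $f$ depends on $x$ only through $|x|$. Hence, given $(\tau_i,|Z_i|)_{i\geq1}$, the directions of the $Z_i$ are independent and uniform. Let $\eta_j$ be the corresponding conditional law of $Z_1+\dots+Z_j$, and set
\[
T_j:=\sum_{i\leq j}\tau_i,\qquad V_j:=\sum_{i\leq j}|Z_i|^2 .
\]
We define $\Omega$ by $\Omega(|k|):=\int e^{-ik\cdot v}dv$. It is a normalized Bessel function. It satisfies $|\Omega'|\leq1$ and $\Omega'(y)=-y/d+O(y^3)$; moreover $|\Omega(y)|<1$ for $y>0$, and $\Omega(y)=O(y^{-1/2})$ at infinity.

\begin{lemma}\label{charfun}
As $k\to0$, $\ 1-\EE e^{-ik\cdot Z}\sim\frac{\bar\tau A_d}{d}|k|^2\log\frac1{|k|}$.
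\end{lemma}

\begin{proof}
The transformation $\rho\mapsto\iint e^{-ik\cdot x}\rho\,dx\,dt$ turns $K$ and $R$ into the following operators on $L^2(\cM,dv\,dh/\omega)$:
\[
K_k\xi(v,h):=\int_0^\infty du\,e^{-iuk\cdot v}\int_{B_v}dh'\,Q(u,h|h')\,\xi(S^{-1}(v,h')),\qquad R_k:=K_k^m-\kappa\hat\chi(k)\pi ,
\]
where $\hat\chi(k):=\int e^{-ik\cdot z}\chi(z)\,dz=1+O(|k|^2)$. The positivity of $K$ and $R$ gives $|K_k\xi|\leq K_0|\xi|$ and $|R_k\xi|\leq R_0|\xi|$. Also $K_01=K_0^*1=1$ and $R_01=R_0^*1=1-\kappa$. Hence $\|K_k\|\leq1$ and $\|R_k\|\leq1-\kappa$. With $G_k:=(1-R_k)^{-1}$ we have
\[
\EE e^{-ik\cdot Z}=\kappa\hat\chi(k)\,\pi G_k1 .
\]

Let $\Delta:=K_k1-1=\int_0^\infty(e^{-iuk\cdot v}-1)\bar Q(u,h)\,du$. Then $|\Delta|\leq|k|\int_0^\infty E(u,h)\,du$. Since $e_2$ is integrable, Lemma \ref{lemQ}(i) gives $\|\Delta\|_2\leq C|k|$. The same bound holds for $K_k^*1-1=\overline\Delta\circ S$.

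Let $D:=R_k-R_0$. From $K_k^m1-1=\sum_{i<m}K_k^i\Delta$ and the analogous formula for the adjoint, we get $\|D1\|_2+\|D^*1\|_2\leq C|k|$. Moreover $\pi K_k^i\Delta=(\Delta,(K_k^*)^i1)=\pi\Delta+O(|k|^2)$, so that $\pi D1=m\,\pi\Delta+O(|k|^2)$. Now we use
\[
G_k=G_0+G_0DG_0+G_0DG_kDG_0,\qquad G_01=G_0^*1=1/\kappa .
\]
It follows that
\[
\EE e^{-ik\cdot Z}=1+\frac m\kappa\,\pi\Delta+O(|k|^2).
\]
Finally, an integration by parts and Lemma \ref{lemQ} give
\begin{align*}
\omega\,\pi\Delta&=|k|\int_0^\infty\Omega'(u|k|)\,\|E(u,\cdot)\|_1\,du\\
&=-\frac{|k|^2}d\int_0^{1/|k|}u\,\|E(u,\cdot)\|_1\,du+O(|k|^2)\sim-\frac{A_d}d|k|^2\log\frac1{|k|}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{pearson}
Let $r_1,\dots,r_j\geq0$ with $\sum r_i^2=1$, and let $U_1,\dots,U_j$ be independent and uniform on $\Sp$. If $\max r_i^2\leq1/(2d+2)$, then $\sum r_iU_i$ has a density bounded by $C$. As $\max r_i\to0$, this density converges in $L^1\cap L^\infty$ to the centered Gaussian density with covariance $\mathrm{Id}/d$.
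\end{lemma}

\begin{proof}
The properties of $\Omega$ imply $|\Omega(y)|\leq(1+cy^2)^{-1/4}$ for some $c>0$. Let $N:=2d+2$. By concavity, $\log(1+c|k|^2r_i^2)\geq Nr_i^2\log(1+c|k|^2/N)$. Hence the characteristic function satisfies
\[
\Big|\prod_i\Omega(r_i|k|)\Big|\leq(1+c|k|^2/N)^{-N/4},
\]
and the right-hand side is integrable on $\R^d$. As $\max r_i\to0$, the product tends to $e^{-|k|^2/(2d)}$ pointwise. Fourier inversion gives the bound and the uniform convergence. Scheff\'e's lemma gives the convergence in $L^1$.
\end{proof}

Fix $p\in[1,\infty]$. Let $\lambda_t:=(t\log t)^{-\sigma}$, so that $\|\gamma_t\|_p=\lambda_t\|\gamma\|_p$. Let $\Theta_j:=\min\{1,\|\eta_j\|_p\}$, with $\Theta_j:=1$ if $\eta_j$ has no density. By Young's inequality, $\Theta_j$ is nonincreasing in $j$.

\begin{lemma}\label{walk}
\begin{enumerate}
\item[(i)] For every $L>0$, as $t\to\infty$,
\[
\lambda_t^{-1}\sup\big\{\|\eta_j(\cdot-z)-\gamma_t\|_p:\ T_j\in[t-L,t],\ |z|\leq L\big\}\to0
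\]
in probability, with the convention $\sup\emptyset=0$.
\item[(ii)] There is $C_1$ such that $\PP(\Theta_j>C_1\lambda_j)\leq e^{-\sqrt j}$ for all large $j$. In particular $\EE\Theta_j\leq C(1+j)^{-\sigma}$ for all $j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\mathcal N$ is an independent standard Gaussian vector, then $\EE e^{-y|Z|^2/2}=\EE e^{-i\sqrt y\,\mathcal N\cdot Z}$. By Lemma \ref{charfun}, $0\leq1-\EE e^{-ik\cdot Z}\leq C|k|^2\log(2+1/|k|)$ for all $k$. So Lemma \ref{charfun} and dominated convergence give
\[
1-\EE e^{-y|Z|^2/2}\sim\tfrac12\bar\tau A_d\,y\log(1/y)\qquad\text{as }y\to0^+ .
\]
Hence the Laplace transform of $V_j/(j\log j)$ converges to that of the constant $\bar\tau A_d$, and $V_j/(j\log j)\to\bar\tau A_d$ in probability.

Now $T_j/j\to\bar\tau$ almost surely, and $V_j$ is nondecreasing. Therefore $V_j/(t\log t)\to A_d$ in probability, uniformly over the $j$ with $T_j\in[t-L,t]$. These indices are at most $t$, and by \eqref{tauZ} we have $\max_{i\leq t}|Z_i|^2/(t\log t)\to0$ in probability. We conclude by rescaling $x$ by $\sqrt{t\log t}$ and applying Lemma \ref{pearson}. After this rescaling the shift $z$ tends to zero.

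(ii) Take $|k|=j^{-1/4}$ in the inequality
\[
1-\EE e^{-ik\cdot Z}\leq|k|^2\,\EE\big[|Z|^2;|Z|\leq1/|k|\big]+2\PP(|Z|>1/|k|).
\]
By Lemma \ref{charfun} and \eqref{tauZ}, the variables $X_i:=|Z_i|^2\one\{|Z_i|\leq j^{1/4}\}\in[0,\sqrt j]$ have mean at least $c\log j$. By Chernoff's bound,
\[
\PP\Big(\sum_{i\leq j}X_i<\tfrac c2\,j\log j\Big)\leq e^{-\frac c8\sqrt j\log j}\leq e^{-\sqrt j}
\]
for large $j$. Outside this event we apply Lemma \ref{pearson}, after rescaling, to the sum of those $Z_i$, $i\leq j$, for which $|Z_i|\leq j^{1/4}$. Adding the other terms does not increase the supremum of the density. So $\|\eta_j\|_\infty\leq C(j\log j)^{-d/2}$, and $\|\eta_j\|_p\leq\|\eta_j\|_\infty^{1-1/p}$.
\end{proof}

\subsection{Long time behavior of $\cG$.}
We set $r(t):=t^{-2}(\log t)^2(1+t^{1-\sigma})$. For every $\varepsilon>0$ we have $r(t)=o(\lambda_t+t^{-2+\varepsilon})$.

\begin{proposition}\label{green}
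We have $\sup_t\|\cG(t)\|_p<\infty$ and, for every $\varepsilon\in(0,1)$,
\[
\|\cG(t)-\gamma_tE/\bar\tau\|_p=o(\lambda_t+t^{-2+\varepsilon}).
\]
\end{proposition}

\begin{proof}
We have $\cG(t)=\EE\sum_{j:\,T_j\leq t}\Xi(t-T_j)*_x\eta_j$, where $*_x$ is the convolution in $x$. Since $\tau_i\geq1$,
\begin{equation}\label{sparse}
\sum_{j:\ T_j\leq t-L}w(t-T_j)\leq\frac C{1+L}\qquad\text{for all }L\geq0 .
\end{equation}
With \eqref{Xi}, this gives the first claim. By \eqref{Gflat}, for the second one it suffices to estimate
\[
\|\cG(t)-\gamma_t\cG^\flat(t)\|_p\leq\EE\sum_{j:\,T_j\leq t}D_j,\qquad D_j:=\big\|\Xi(t-T_j)*_x\eta_j-\gamma_t\,\Xi^\flat(t-T_j)\big\|_p .
\]
By \eqref{Xi}, Young's inequality and the bound on the support of $\Xi$,
\begin{equation}\label{Dj}
D_j\leq Cw(t-T_j)\min\Big\{\Theta_j+\lambda_t,\ \sup_{|z|\leq t-T_j}\|\eta_j(\cdot-z)-\gamma_t\|_p\Big\}.
\end{equation}
We set $D_j:=0$ if $T_j>t$. Let $N:=\min\{j:T_j>t/2\}$ and $j_t:=\lfloor t/(4\bar\tau)\rfloor$.

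\textbf{Step 1:} the terms with $j<N$. They have $j\leq t$ and $w(t-T_j)\leq Ct^{-2}$. By Lemma \ref{walk}(ii), the expectation of their sum is at most $Ct^{-2}\sum_{j\leq t}(1+j)^{-\sigma}\leq Cr(t)$.

\textbf{Step 2:} the terms with $j\geq N$, on a typical event. Truncate the $\tau_i$ at $t$ and apply Chebyshev's inequality. By \eqref{tauZ},
\begin{equation}\label{Nsmall}
\PP(N\leq j)=\PP(T_j>t/2)\leq Cjt^{-2}\log t\qquad\text{for }j\leq j_t .
\end{equation}
So the event $\mathcal B_t:=\{N>j_t,\ \Theta_{j_t}\leq C_1\lambda_{j_t}\}$ has probability tending to one. On it, $\Theta_j\leq C\lambda_t$ for all $j\geq N$. By \eqref{sparse} and \eqref{Dj}, the variable $\lambda_t^{-1}\one_{\mathcal B_t}\sum_{j\geq N}D_j$ is bounded by a constant. For every $L$, it is also bounded by $C/(1+L)$ plus $C$ times the quantity in Lemma \ref{walk}(i). Hence its expectation tends to zero.

\textbf{Step 3:} the terms with $j\geq N$, outside $\mathcal B_t$. We always have $\sum_{j\geq N}D_j\leq C(\Theta_N+\lambda_t)$, and
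\[
\EE[\Theta_N+\lambda_t;\mathcal B_t^c]\leq o(\lambda_t)+e^{-\sqrt{j_t}}+\EE[\Theta_N;N\leq j_t].
\]
We split the last expectation according to whether $N\leq t^{\varepsilon/2}$ or $j<N\leq2j$, where $j$ runs over the powers of $2$ in $[t^{\varepsilon/2}/2,\,j_t]$. In the second case $\Theta_N\leq\Theta_j$. By \eqref{Nsmall} and Lemma \ref{walk}(ii),
\begin{align*}
\EE[\Theta_N;N\leq j_t]&\leq Ct^{-2+\varepsilon/2}\log t+\sum_j\big(C\lambda_j\,j\,t^{-2}\log t+e^{-\sqrt j}\big)\\
&\leq Ct^{-2+\varepsilon/2}\log t+Cr(t).
\end{align*}
The three steps together prove the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}.}
\begin{proof}
We treat together the case of a general $\mu_0\in L^1$, with $p=1$, and the case $|\mu_0|\leq\psi E$. We may assume $\varepsilon<1$. We estimate the terms in \eqref{rep}.

\textbf{Step 1:} the first two terms. Let $\mu_0\in L^1$. Then $\|\cT_t\mu_0\|_1\to0$. Integrating in $x$ and using Lemma \ref{bounds}, we get $\|\cO(g+a)\|_1\leq Ce_1*\|g\|_1$. This tends to zero by dominated convergence.

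Now let $|\mu_0|\leq\psi E$. Then $|\cO(g+a)|$ is bounded by the image of $\psi$ under the positive linear map
\[
\psi\mapsto\cO(1+GHK)\big[\psi(x-tv,v)E(t,h)\big].
\]
Consider the radial function $\cO(1+GHK)E$ on the torus. By Lemma \ref{lemQ}(iii), (iv) and Lemma \ref{bounds}, its $L^1$ and $L^\infty$ norms at time $t$ are at most $C\ell(t)w(t)$. These two norms bound the norms of the above map on $L^1$ and on $L^\infty$. For $L^\infty$ this follows from positivity. For $L^1$ it follows by integrating in $x$ and applying $\cC$. By the Riesz-Thorin theorem, $\|\cO(g+a)\|_p\leq C\ell w$. The same argument in $L^1$ gives $\|a\|_1\leq C\ell w$.

\textbf{Step 2:} the last term. Extend $\cG$ by zero to negative times. By \eqref{massa},
\[
(\cG\star\pi a)(t)-\av{\mu_0}\gamma_tE=\int_0^\infty du\int dz\ \pi a(u,z)\Big[\cG(t-u,\cdot-z)-\frac{\gamma_tE}{\bar\tau}\Big].
\]
By Proposition \ref{green}, for large $t$ the $L^p$ norm of the bracket is at most $C(\lambda_t+t^{-2+\varepsilon})$, uniformly in $u\leq t/2$ and $z$. For fixed $(u,z)$ it is $o(\lambda_t+t^{-2+\varepsilon})$, because $\|\gamma_{t-u}(\cdot-z)-\gamma_t\|_p=o(\lambda_t)$. By dominated convergence, the region $u\leq t/2$ contributes $o(\lambda_t+t^{-2+\varepsilon})$.

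Since $\pi a$ is integrable, the region $u>t/2$ contributes at most
\[
o(\lambda_t)+C\int_{t/2}^t\|a(u)\|_1\,\|\cG(t-u)\|_p\,du .
\]
For $p=1$ this tends to zero, because $\|\cG\|_1$ is bounded. This proves \eqref{llt1}. If $|\mu_0|\leq\psi E$, we use $\|a\|_1\leq C\ell w$ together with the bound $\int_0^t\|\cG\|_p\leq C(1+t^{1-\sigma})\log t$, which follows from Proposition \ref{green}. The integral is then at most $Cr(t)$, and this proves \eqref{lltp}.

\textbf{Step 3:} the data $\mu_{in}E$. In this case $t^\alpha\|\cT_t\mu_0\|_p\to c_{d,p}\|\mu_{in}\|_p$ by Lemma \ref{lemQ}(ii), while $\|\gamma_tE\|_p=\lambda_t\|\gamma\|_p\|E\|_p$. Choose $\varepsilon<2-\alpha$. The inequality $\sigma<\alpha$ is equivalent to $p<p_d$, and when it holds $t^{-\alpha}=o(\lambda_t)$. If $p\geq p_d$, then $\sigma\geq\alpha\geq1$ and $\lambda_t=o(t^{-\alpha})$. The last two limits of the theorem follow from \eqref{lltp}.
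\end{proof}

\end{document}
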